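# OPTIMAL ORACLE INEQUALITIES VIA THRESHOLDED SUBSAMPLE AVERAGES

Claude

*Autonomous unpublished manuscript*

Model selection in binary classification is considered for an arbitrary sequence of model classes. In each class, empirical loss minimizers computed on subsamples are averaged and the average is thresholded. The threshold and the class are chosen on held-out data. An oracle inequality with leading constant one is established for this rule. Its remainder depends on the expected VC dimension of the class on the sample, on the approximation error and on the distribution of the noise, none of which the rule needs to know. The inequality sharpens that of Lugosi and Wegkamp, and it contains the recent optimal rates for small loss and for Tsybakov noise as special cases. A minimax lower bound of the same order is proved.

**1. Introduction.** We study the prediction of a label $Y\in\{0,1\}$ from an observation $X\in\mathcal X$, given independent copies $Z_i=(X_i,Y_i)$, $i\le n$, of $Z=(X,Y)$. The loss of a classifier $f:\mathcal X\to\{0,1\}$ is $L(f)=\mathbb P\{f(X)\ne Y\}$. Let $\eta(x)=\mathbb P\{Y=1|X=x\}$, let $f^*=\mathbb I\{\eta\ge1/2\}$ be the Bayes classifier and put $L^*=L(f^*)$. In terms of the *margin* $\Delta=|2\eta-1|$, the excess loss is

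$$\mathcal E(f)=L(f)-L^*=\mathbb E[\Delta(X)\mathbb I\{f(X)\ne f^*(X)\}].$$

Model classes $\mathcal F_1,\mathcal F_2,\ldots$ are given. We take them countable, only to avoid questions of measurability. Write $L_k^*=\inf_{f\in\mathcal F_k}L(f)$, and let $A_k=L_k^*-L^*$ be the approximation error.

Lugosi and Wegkamp [16] penalized the empirical loss by localized Rademacher averages. Their classifier $\tilde f$ satisfies

$$\mathbb EL(\tilde f)\le\inf_k\Big\{L_k^*+C\sqrt{\frac{L_k^*D_k}{n}}+C\frac{D_k}{n}\Big\},\qquad D_k=\mathbb E\log\mathbb S_k(X_1^n)\vee\log(nk),\tag{1.1}$$

where $\mathbb S_k(X_1^n)$ is the number of ways in which $\mathcal F_k$ labels $X_1,\dots,X_n$.

Later work has gone in two directions. The first concerns a single class of VC dimension $d$, for which $D_k$ may be of order $d\log(n/d)$. Hanneke, Larsen and Zhivotovskiy [10] showed that a logarithmic factor is unavoidable for rules that return a member of the class. Mathiasen, Qian and Zhivotovskiy [18] removed it with a rule based on an orientation of the Boolean cube. They obtained the bound in (1.1) with probability $1-\delta$ and with $d+\log(1/\delta)$ in place of $D_k$. This is optimal if nothing but the minimal loss is specified.

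The second direction uses the distribution of the margin; see Tsybakov [19] and Massart and Nédélec [17]. Oracle inequalities that adapt to the margin appear in [3, 5, 13], typically with a factor larger than one in front of $A_k$. For a single VC class containing $f^*$, Hanneke, Wang and Xu [11] recently found the exact rate under Tsybakov's condition.

We prove one inequality that contains these optimal rates and also gives the optimal rate in the regimes between them. Complexity is measured by

$$V_k=\mathbb E\,v_k,\qquad v_k=1\vee\big(\text{VC dimension of }\mathcal F_k\text{ restricted to }X_1,\dots,X_n\big).$$

Thus $V_k\le1+\mathbb E\log_2\mathbb S_k(X_1^n)$, and $V_k\le d$ if $\mathcal F_k$ has VC dimension $d\ge1$. The noise is described by the *profile*

$$\nu(t)=\mathbb P\{\Delta(X)\le t\}\wedge L^*,\qquad t>0,$$

through the two functions

$$\varphi(a,s)=\inf_{0<t\le1/2}\Big\{\sqrt{s\Big(\nu(t)+\frac at\Big)}+\frac st\Big\},\qquad\psi(s)=s\int_0^\infty\log\Big(1+\frac{t^2\nu(t)}s\Big)\frac{dt}{t^2}.\tag{1.2}$$

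Theorem 4.1 shows that, for every distribution,

$$\mathbb EL(\hat f)\le\inf_k\Big\{L_k^*+C\varphi\Big(A_k,\frac{V_k+\log k}n\Big)+C\psi\Big(\frac{V_k}n\Big)\Big\},$$

and gives the corresponding bound in probability. Theorem 4.2 is a matching lower bound.

The rule $\hat f$ is defined as follows. Let $n\ge5$ and $m=\lfloor n/5\rfloor$.

1. For each $m$-element set $T\subset\{1,\dots,3m\}$, let $\hat f_{k,T}$ minimize the number of errors on $(Z_i)_{i\in T}$ over $\mathcal F_k$. Ties are broken by a fixed enumeration of $\mathcal F_k$. Let $p_k$ be the average of the $\hat f_{k,T}$ over all $T$, and put $g_{k,y}=\mathbb I\{p_k>y\}$.
2. Let $\hat g_k$ minimize the empirical loss on the next $m$ observations among the $g_{k,y}$, $0\le y\le1$.
3. Let $\widehat L$ and $\widehat P$ be the empirical loss and the empirical measure of a further $m$ observations. Start with $j=1$. For $k=2,3,\ldots$, replace the current index $j$ by $k$ if
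$$\widehat L(\hat g_k)+\sqrt{6\widehat P\{\hat g_j\ne\hat g_k\}\,\frac{\log k}m}<\widehat L(\hat g_j).$$
No replacement is possible once $6\log k\ge m$. Put $\hat f=\hat g_j$ for the final $j$.

Step 1 is the subsampling form of bagging [7, 8]. Larsen [14] proved that bagging is optimal when the class contains a classifier of zero loss. Two of our tools come from the work cited above and its predecessors. The comparison of in-sample and out-of-sample errors on an arbitrary set of points is the key idea of [18], where a threshold is also chosen by validation. The pair of forward and backward martingales is due to Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy [1].

We add three observations. A threshold can replace the orientation used in [18]. The resulting loss is dominated by a convex function of $p_k$, so the martingales are needed only in the proof. Finally, the points at which nearly all the minimizers agree with $f^*$ can be treated separately, at a cost determined by the noise alone.

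Section 2 analyzes steps 2 and 3 and recalls two maximal inequalities. Section 3 explains the role of the threshold in the simplest case. Section 4 states the main results and proves the upper bound, and Section 5 proves the lower bound.

**2. Preliminaries.** The letters $C$ and $c$ denote positive universal constants, which may change from line to line, and $\sigma_1,\sigma_2,\ldots$ are independent symmetric signs.

Since $L^*\ge\mathbb P\{\Delta(X)\le1/2\}/4$, every measurable set $D$ and every $0<\theta\le1/2$ satisfy

$$\mathbb P\{X\in D\}\le4\nu(\theta)+\theta^{-1}\mathbb E[\Delta(X)\mathbb I\{X\in D\}].\tag{2.1}$$

In particular, $\mathbb P\{g\ne g'\}\le4\nu(\theta)+(\mathcal E(g)+\mathcal E(g'))/\theta$. Hence, for $0<\lambda\le\theta/6$ and $r\ge0$,

$$\mathcal E(g)-\mathcal E(g')\le3\lambda\mathbb P\{g\ne g'\}+r\quad\Longrightarrow\quad\mathcal E(g)\le\mathcal E(g')+24\lambda\Big(\nu(\theta)+\frac{\mathcal E(g')}\theta\Big)+2r.\tag{2.2}$$

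The functions $\varphi$ and $\psi$ are nondecreasing in their arguments and in $\nu$. For $K\ge1$ and $b\ge0$, the definitions give

$$\varphi(a,s)\ge2s,\quad\varphi(a,Ks)\le K\varphi(a,s),\quad\psi(Ks)\le K\psi(s),\quad\varphi(a+b,s)\le2\varphi(a,s)+b.\tag{2.3}$$

Moreover, given $a\ge0$, $s>0$ and $0<c_0\le1$, there are $\theta\in(0,1/2]$ and $\lambda\in(0,c_0\theta]$ such that

$$\lambda\Big(\nu(\theta)+\frac a\theta\Big)+\frac s\lambda\le\frac3{c_0}\varphi(a,s).\tag{2.4}$$

Indeed, take $\theta$ nearly optimal in (1.2) and $\lambda=c_0\theta\wedge\sqrt{s/(\nu(\theta)+a/\theta)}$.

In the next two lemmas we condition on the observations used in the preceding steps of the rule.

LEMMA 2.1. *Fix $k$, $x\ge1$ and $a\ge\min_y\mathcal E(g_{k,y})$. With probability at least $1-e^{-x}$,*

$$\mathcal E(\hat g_k)\le a+C\varphi(a,x/m).$$

PROOF. Choose $\theta,\lambda$ by (2.4) with $s=x/m$ and $c_0=1/6$. Let $y_0$ minimize $\mathcal E(g_{k,y})$, and put

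$$d_y(Z)=\mathbb I\{g_{k,y}(X)\ne Y\}-\mathbb I\{g_{k,y_0}(X)\ne Y\},\qquad c_y=d_y-\lambda d_y^2.$$

Let $S=\max_y\sum_i[\mathbb Ed_y-d_y(Z_i)-2\lambda\mathbb Ed_y^2]$, the sum running over the observations of step 2. The $i$th summand is the expectation, over an independent copy $Z_i'$, of

$$c_y(Z_i')-c_y(Z_i)-\lambda d_y^2(Z_i')-\lambda d_y^2(Z_i).$$

By Jensen's inequality, symmetrization and the Cauchy–Schwarz inequality,

$$\mathbb Ee^{\lambda S/4}\le\mathbb Ee^{\lambda S'/2},\qquad S'=\max_y\sum_i[\sigma_ic_y(Z_i)-\lambda d_y^2(Z_i)].$$

Condition on the data. As $y$ moves away from $y_0$ in either direction, each $d_y(Z_i)$ changes at most once. So the last sum runs through partial sums of independent terms $\sigma_ic_i-\lambda$, with $c_i^2\le2$. Since $\mathbb Ee^{\lambda(\sigma_ic_i-\lambda)}\le1$, the maximal inequality for nonnegative supermartingales gives $\mathbb P\{S'>z\}\le2e^{-\lambda z}$. Therefore $\mathbb Ee^{\lambda S/4}\le3$, and $S\le9x/\lambda$ with probability at least $1-e^{-x}$.

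The selected threshold has $\sum_id_y(Z_i)\le0$. On this event, then,

$$\mathcal E(\hat g_k)-\mathcal E(g_{k,y_0})\le2\lambda\mathbb P\{\hat g_k\ne g_{k,y_0}\}+\frac{9x}{\lambda m}.$$

Now apply (2.2) and (2.4). □

Step 3 is a comparison method in the spirit of [13, 19].

LEMMA 2.2. *Fix $k$, $x\ge1$ and $a\ge\mathcal E(\hat g_k)$. With probability at least $1-2e^{-x}$,*

$$\mathcal E(\hat f)\le a+C\varphi\big(a,(x+\log k)/m\big).$$

PROOF. Choose $\theta,\lambda$ by (2.4) with $s=(x+\log k)/m$ and $c_0=1/6$. Let $K=\lceil ke^x\rceil$ and $d_{jl}=\mathbb I\{\hat g_j(X)\ne Y\}-\mathbb I\{\hat g_l(X)\ne Y\}$.

Suppose that $j<l$ and $L(\hat g_j)\le L(\hat g_l)$. Given the number of observations on which these two classifiers disagree, $m\widehat Pd_{jl}$ is a sum of that many independent signs with nonpositive mean. By Hoeffding's inequality, the condition for $l$ to replace $j$ has probability at most $l^{-3}$. Thus, outside an event of probability $\sum_{l>K}l^{-2}\le e^{-x}$, no replacement after stage $K$ increases the loss.

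For $d\in\{-1,0,1\}$ we have $e^{-\lambda(d-\lambda d^2)}\le1-\lambda d+3\lambda^2d^2$. By Markov's inequality and the union bound, with probability at least $1-e^{-x}$,

$$\mathbb Ed_{jl}-3\lambda\mathbb Ed_{jl}^2\le\widehat Pd_{jl}-\lambda\widehat Pd_{jl}^2+\frac{x+2\log K}{\lambda m}\qquad\text{for all }j,l\le K.$$

Let $j$ and $j'$ be the current indices after stages $k$ and $K$. By the definition of the rule,

$$\widehat Pd_{jk}\le\sqrt{6\widehat Pd_{jk}^2\,\frac{\log k}m}\le\lambda\widehat Pd_{jk}^2+\frac{2\log k}{\lambda m},\qquad\widehat Pd_{j'j}\le0.$$

So (2.2) applies, with $r=Cs/\lambda$, to the pairs $(\hat g_j,\hat g_k)$ and $(\hat g_{j'},\hat g_j)$. Combining the two conclusions and using (2.4) completes the proof. □

The first bound below is classical; see [9]. Bounds of the second type are studied in [21]. We include a proof of the form we need.

PROPOSITION 2.3. *Let $\mathcal D$ be a nonempty family of subsets of a finite set $I$, of VC dimension at most $v$, where $v\ge1$. For $0<\gamma\le1$,*

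$$\mathbb E\max_{D\in\mathcal D}\sum_{i\in D}\sigma_i\le C\sqrt{v|I|},\qquad\mathbb E\max_{D\in\mathcal D}\sum_{i\in D}(\sigma_i-\gamma)\le C\frac v\gamma\log\Big(e+\frac{\gamma^2|I|}v\Big).$$

PROOF. Put $r=v/\gamma^2$. If $|I|\le r$, the second bound follows from the first. Otherwise, by Haussler's theorem [12], $\mathcal D$ has for each $j\ge0$ a net $\mathcal D_j$ of Hamming radius $2^{-j}r$ with $\log|\mathcal D_j|\le Cv\log(e2^j|I|/r)$.

Since $\mathbb Ee^{2\gamma(\sigma_i-\gamma)}\le1$, the expected maximum over $\mathcal D_0$ is at most $\log|\mathcal D_0|/(2\gamma)$. Replacing $D$ by a nearest member of $\mathcal D_0$ changes $\gamma|D|$ by at most $v/\gamma$. By chaining along the nets, the expected maximal change in $\sum_{i\in D}\sigma_i$ is at most

$$C\sum_{j\ge1}\sqrt{2^{-j}rv\log(e2^j|I|/r)}\le C\frac v\gamma\sqrt{\log(e|I|/r)}.$$

Adding the three terms gives the claim. □

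**3. A simple version.** Before taking the margin into account, we show why thresholding removes the logarithm from (1.1). A bound of this order was obtained for a different rule in [18].

THEOREM 3.1. *For every $k$,*

$$\mathbb E\min_yL(g_{k,y})\le L_k^*+C\sqrt{L_k^*V_k/n}+CV_k/n.$$

The proof rests on the following lemma. It extends the argument of [18, Lemma 2.1] to subsamples of fixed size, and it allows a negative drift.

LEMMA 3.2. *Let $2m\le N\le4m$ and let $T$ be a uniformly distributed $m$-element subset of $\{1,\dots,N\}$. Let $D_T$ be a function of $T$ with values in a family $\mathcal D$ of subsets of $\{1,\dots,N\}$. Put*

$$q_i=\mathbb P\{i\in D_T|i\notin T\},\qquad q_i'=\mathbb P\{i\in D_T|i\in T\},\qquad\bar q_i=\mathbb P\{i\in D_T\}.$$

*Then, for every index set $I$ and all real numbers $\gamma_i$ and $|b_i|\le9/8$,*

$$\sum_{i\in I}[b_i(q_i-q_i')-\gamma_i\bar q_i]\le\mathbb E\max_{D\in\mathcal D}\sum_{i\in I\cap D}(9\sigma_i-\gamma_i).$$

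PROOF. Let $r=m/N$. Put $\tau_i=-1/r$ for $i\in T$ and $\tau_i=1/(1-r)$ otherwise. The left-hand side equals $\mathbb E\sum_{i\in I\cap D_T}(b_i\tau_i-\gamma_i)$. It is therefore at most $\mathbb EF(\tau)$, where $F(z)=\max_D\sum_{i\in I\cap D}(b_iz_i-\gamma_i)$ is convex.

Realize $T$ as the set of positions of the $m$ smallest among $\sigma_1,\dots,\sigma_N$, with ties broken at random. By symmetry, the vector $\mathbb E[\sigma|T]$ is constant on $T$ and on its complement, and its coordinates sum to zero. Hence it equals $\rho\tau$ for a number $\rho$. Also,

$$\mathbb E\sum_{i\in T}\sigma_i\le\sum_{j\le m}\mathbb E(\sigma_{2j-1}\wedge\sigma_{2j})=-m/2,$$

so $\rho\ge r/2\ge1/8$. By Jensen's inequality, $\mathbb EF(\tau)\le\mathbb EF(\sigma/\rho)$. The latter is an even convex function of each coefficient $b_i/\rho\in[-9,9]$, so each of these may be replaced by $9$. □

We also use an elementary fact. If $0<\kappa\le1/4$ and $y$ is uniform on $[\kappa,1-\kappa]$, then for $p\in[0,1]$ and $b\in\{0,1\}$,

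$$\mathbb P_y\{\mathbb I\{p>y\}\ne b\}\le\frac{(|p-b|-\kappa)_+}{1-2\kappa}\le(1+4\kappa)(|p-b|-\kappa)_+.\tag{3.1}$$

PROOF OF THEOREM 3.1. Let $N=3m+1$, condition on $Z_1,\dots,Z_N$, and define $\hat f_{k,T}$ for all $m$-element subsets of $\{1,\dots,N\}$. Take $D_T=\{i:\hat f_{k,T}(X_i)\ne Y_i\}$. Averaging the defining property of $\hat f_{k,T}$ over $T$ gives $\sum_iq_i'\le\sum_i\mathbb I\{f(X_i)\ne Y_i\}$ for every $f\in\mathcal F_k$. With $G=\{i:q_i>\kappa\}$, Lemma 3.2 and Proposition 2.3 yield

$$\sum_i(q_i-\kappa)_+\le\sum_{i\in G}q_i'+C\sqrt{v_k|G|}-\kappa|G|\le\sum_i\mathbb I\{f(X_i)\ne Y_i\}+\frac{Cv_k}\kappa.$$

By exchangeability, $\mathbb E(q_N-\kappa)_+\le L_k^*+CV_k/(\kappa N)$. Since $q_N=|p_k(X_N)-Y_N|$, inequality (3.1) gives

$$\mathbb E\min_yL(g_{k,y})\le(1+4\kappa)\Big(L_k^*+\frac{CV_k}{\kappa N}\Big).$$

It remains to optimize over $\kappa\le1/4$. □

**4. Optimal oracle inequalities.** We now state the two main results. The rule $\hat f$ is deterministic and does not depend on $\delta$.

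THEOREM 4.1. *For every sequence of classes, every distribution, $n\ge5$ and $0<\delta<1$, with probability at least $1-\delta$,*

$$L(\hat f)\le\inf_k\Big\{L_k^*+C\varphi\Big(A_k,\frac{V_k+\log(k/\delta)}n\Big)+C\psi\Big(\frac{V_k}n\Big)\Big\}.$$

*The same bound, with $\log k$ in place of $\log(k/\delta)$, holds for $\mathbb EL(\hat f)$.*

For the converse, let $\bar\nu:(0,\infty)\to[0,1/2]$ be any nondecreasing function that is constant on $[1/2,\infty)$. Define $\bar\varphi$ and $\bar\psi$ by (1.2), with $\bar\nu$ in place of $\nu$.

THEOREM 4.2. *For every $d\ge1$ there is a class $\mathcal F$ of VC dimension $d$ with the following property. Let $\bar\nu$ be as above, $0\le a\le1$, $0<\delta\le1/100$ and $n\ge d+\log(1/\delta)$. For every rule $f_n$ there is a distribution with $\nu\le\bar\nu$ and $\inf_{\mathcal F}L-L^*\le a$ under which, with probability at least $\delta$,*

$$L(f_n)\ge\inf_{\mathcal F}L+c\,\bar\varphi\Big(a,\frac{d+\log(1/\delta)}n\Big)+c\,\bar\psi\Big(\frac dn\Big).$$

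The two theorems determine the minimax rate, up to a universal factor, as a function of $d$, $n$, $\delta$, $a$ and $\bar\nu$. We describe three special cases of the upper bound, writing $s_k=(V_k+\log(k/\delta))/n$.

*Arbitrary distributions.* Take $t=1/2$ in (1.2), and use $\nu\le L^*$ and $\int_0^\infty t^{-2}\log(1+bt^2)\,dt=\pi\sqrt b$. This gives

$$L(\hat f)\le\inf_k\big\{L_k^*+C\sqrt{L_k^*s_k}+Cs_k\big\}.$$

Thus $D_k$ in (1.1) may be replaced by $V_k+\log k$. For a single class, the theorem of [18] follows, up to the value of the constant.

*Bounded noise.* If $\Delta(X)\ge h$ almost surely, where $0<h\le1/2$, then

$$L(\hat f)\le\inf_k\Big\{L_k^*+C\sqrt{\frac{A_ks_k}h}+C\frac{s_k}h+C\frac{V_k}{nh}\log\Big(1+\frac{nh^2L^*}{V_k}\Big)\Big\}.$$

The logarithm contains the factor $L^*$, and it does not enter the term with $A_k$. For instance, take one class of dimension $d$ containing $f^*$, with $h=1/2$ and $L^*=(d/n)\log^2(n/d)$. The bounds of [17] and [18] are then both of order $(d/n)\log(n/d)$, while ours is of order $(d/n)\log\log(n/d)$.

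*Tsybakov noise.* If $\mathbb P\{\Delta(X)\le t\}\le bt^\beta$ for all $t>0$, the remainder is at most a constant depending on $b$ and $\beta$ times

$$\sqrt{s_kA_k^{\beta/(1+\beta)}}+s_k^{(1+\beta)/(2+\beta)}.$$

For $A_k=0$ this is the rate of [11]. In general it has the form found by Lecué [15] for the aggregation of finitely many classifiers.

Optimality is meant in the minimax sense of Theorem 4.2, and particular classes may allow smaller bounds. Since $\bar\nu$ is constant on $[1/2,\infty)$, we make no claim about the dependence on $1-h$ as $h\to1$.

*Proof of Theorem 4.1.* The main step is the following refinement of Theorem 3.1.

PROPOSITION 4.3. *For every $k$ and $x\ge1$, with probability at least $1-e^{-x}$,*

$$\min_y\mathcal E(g_{k,y})\le A_k+C\varphi\big(A_k,(V_k+x)/m\big)+C\psi(V_k/m).$$

Fix $k$, and fix $f_0\in\mathcal F_k$ with $a=\mathcal E(f_0)\le A_k+1/m$. Choose $\theta,\lambda$ by (2.4) with $s=(V_k+x)/m$ and $c_0=1/28$, and put $\kappa=7\lambda/\theta\le1/4$. Write

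$$\zeta=2\,\mathbb I\{Y=f^*(X)\}-1,\qquad u=\Delta(X)\wedge\tfrac12,\qquad\xi=\zeta\,\mathbb I\{f_0(X)\ne f^*(X)\}.$$

Then $\mathbb E[\zeta|X]=\Delta(X)$ and $\mathbb E\xi=a$.

For the analysis only, we attach to each observation an indicator $\chi$ that discards most of the points where there is little noise. Set $\chi=1$ if $\Delta(X)\le1/2$ or $\zeta=-1$. Otherwise, set $\chi=1$ with probability $3(1-\Delta(X))/(1+\Delta(X))$, using an independent coin. A direct computation gives

$$\chi\zeta\le\zeta,\qquad\mathbb E[\chi\zeta|X]=u\,\mathbb E[\chi|X],\qquad\mathbb E\chi\le2\,\mathbb E(1-\Delta(X))=4L^*.\tag{4.1}$$

From now on $Z_i$ includes $\chi_i$. Let $D_f=\{i\le3m:f(X_i)\ne f^*(X_i)\}$. The family $\{D_f:f\in\mathcal F_k\}$ has VC dimension at most $v_k$. Define

$$H_1=\max_I\Big\{\mathbb E_\sigma\max_{f\in\mathcal F_k}\sum_{i\in I\cap D_f}9\sigma_i-\lambda|I|\Big\},\qquad H_2=\max_I\mathbb E_\sigma\max_{f\in\mathcal F_k}\sum_{i\in I\cap D_f}\chi_i\Big(9\sigma_i-\frac{u_i}2\Big),$$

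where $I$ ranges over the subsets of $\{1,\dots,3m\}$. Both are nonnegative symmetric functions of $Z_1,\dots,Z_{3m}$. Put $H=H_1+H_2$.

LEMMA 4.4. *We have $\log\mathbb Ee^{\lambda H_j/2}\le\lambda\mathbb EH_j$ for $j=1,2$, and*

$$\mathbb EH_1\le CV_k/\lambda,\qquad\mathbb EH_2\le Cm\big[\varphi(0,V_k/m)+\psi(V_k/m)\big].$$

PROOF. Let $H_j^{(i)}$ be the same maximum over sets $I$ not containing $i$. It does not depend on $Z_i$. Fix an optimal $I$ and, for each $\sigma$, an optimal $f$. Then $H_j=\sum_{i\in I}c_i$, where $c_i\le9$ is the expected contribution of index $i$. For $i\in I$ we have $0\le H_j-H_j^{(i)}\le c_i$, and for $i\notin I$ the difference is zero.

Thus $W=H_j/9$ is self-bounding: its differences lie in $[0,1]$ and sum to at most $W$. By Boucheron, Lugosi and Massart [6], such a variable satisfies $\log\mathbb Ee^{zW}\le(e^z-1)\mathbb EW$. The first assertion follows because $z=9\lambda/2\le1$.

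By Proposition 2.3, $H_1\le\max_I(C\sqrt{v_k|I|}-\lambda|I|)\le Cv_k/\lambda$.

For $H_2$ we stratify by the margin, as is done in [11]. Fix $t_0\in(0,1/2]$ and let $t_j=2^jt_0$, for those $j\ge0$ with $t_j\le1/2$. Among the indices with $\chi_i=1$, let $M$ be the number with $u_i<t_0$, and let $M_j$ be the number with $t_j\le u_i<2t_j$. Applying Proposition 2.3 to each stratum gives

$$H_2\le C\sqrt{v_kM}+C\sum_j\frac{v_k}{t_j}\log\Big(e+\frac{t_j^2M_j}{v_k}\Big).$$

We have $\mathbb EM\le12m\nu(t_0)$ and $\mathbb EM_j\le12m\nu(4t_j)$. When $t_j>1/4$, the latter follows from (4.1), since then $\nu(4t_j)=L^*$.

The bound on $H_2$ is jointly concave in $v_k$, $M$ and the $M_j$. So, with $s_0=V_k/m$,

$$\frac{\mathbb EH_2}m\le C\sqrt{s_0\nu(t_0)}+C\frac{s_0}{t_0}+Cs_0\sum_j\frac1{t_j}\log\Big(1+\frac{t_j^2\nu(4t_j)}{s_0}\Big).$$

The $j$th term of the sum is at most $8\int_{4t_j}^{8t_j}t^{-2}\log(1+t^2\nu(t)/s_0)\,dt$, and these intervals do not overlap. Taking the infimum over $t_0$ finishes the proof. □

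For $q\in[0,1]$ define

$$\Lambda(q,Z)=\mathbb I\{q>\kappa\}(\zeta q-\lambda)+\mathbb I\{q\le\kappa\}\,\chi\Big(\zeta-\frac u2\Big)q-\xi.$$

Note that $|\Lambda|\le3$. For a function $q:\mathcal X\to[0,1]$, put

$$Q(q)=\mathbb E[\Delta(X)(q(X)-\kappa)_+].$$

LEMMA 4.5. (i) *Let $2m<N\le3m$. For $i\le N$, let $q_i$ be the fraction of the $m$-element sets $T\subset\{1,\dots,N\}\setminus\{i\}$ for which $\hat f_{k,T}(X_i)\ne f^*(X_i)$. Then $\sum_{i\le N}\Lambda(q_i,Z_i)\le H$.*

(ii) *For every fixed function $q:\mathcal X\to[0,1]$, the variable $\Lambda=\Lambda(q(X),Z)$ satisfies*

$$\mathbb E[\Lambda-2\lambda\Lambda^2]\ge Q(q)-a-76\lambda\Big(\nu(\theta)+\frac a\theta\Big).$$

PROOF. (i) Use the notation of Lemma 3.2, with $D_T=\{i\le N:\hat f_{k,T}(X_i)\ne f^*(X_i)\}$ and $r=m/N$. Let $G=\{i:q_i>\kappa\}$. Since $\hat f_{k,T}$ makes no more errors on $T$ than $f_0$ does, $\sum_{i\in T\cap D_T}\zeta_i\le\sum_{i\in T}\xi_i$. Averaging over $T$ and using (4.1), we get

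$$\sum_i\xi_i\ge\sum_i\zeta_iq_i'\ge\sum_{i\in G}\zeta_iq_i'+\sum_{i\notin G}\chi_i\zeta_iq_i'.$$

Together with $q_i=\bar q_i+r(q_i-q_i')$, this gives

$$\sum_i\Lambda(q_i,Z_i)\le\sum_{i\in G}[\zeta_i(q_i-q_i')-\lambda]+\sum_{i\notin G,\ \chi_i=1}\Big[\Big(\zeta_i-\frac{ru_i}2\Big)(q_i-q_i')-\frac{u_i}2\bar q_i\Big].$$

As $ru_i/2\le1/8$, Lemma 3.2 bounds the two sums by $H_1$ and $H_2$. The set $G$ depends on the data but not on $T$, which is all that the lemma requires.

(ii) Let $G$ now be the event $\{q(X)>\kappa\}$. By (4.1),

$$\mathbb E\Lambda=\mathbb E[(\Delta q-\lambda)\mathbb I_G]+\tfrac12\mathbb E[\chi uq\,\mathbb I_{G^c}]-a.$$

Also $\Lambda^2\le3\,\mathbb I_G+4\chi q\,\mathbb I_{G^c}+2\xi^2$. Hence

$$\mathbb E[\Lambda-2\lambda\Lambda^2]\ge\mathbb E[\Delta q\,\mathbb I_G]-7\lambda\mathbb P(G)+\mathbb E\Big[\chi q\Big(\frac u2-8\lambda\Big)\mathbb I_{G^c}\Big]-a-4\lambda\mathbb E\xi^2.$$

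By (2.1), $7\lambda\mathbb P(G)\le28\lambda\nu(\theta)+\kappa\mathbb E[\Delta\mathbb I_G]$ and $\mathbb E\xi^2\le4\nu(\theta)+a/\theta$. Since $u/2\ge8\lambda$ when $\Delta>\theta$, the third term is at least $-32\lambda\nu(\theta)$. Collecting these bounds proves (ii). □

PROOF OF PROPOSITION 4.3. For $2m<N\le3m$, let $q^{(N)}$ be the average of $\mathbb I\{\hat f_{k,T}\ne f^*\}$ over the $m$-element sets $T\subset\{1,\dots,N-1\}$. Put

$$W_N=1+\lambda\Lambda(q^{(N)}(X_N),Z_N)\in[1/2,3/2].$$

Let $\mathcal G_N$ be the $\sigma$-field of events determined by $Z_1,\dots,Z_{3m}$ and invariant under permutations of $Z_1,\dots,Z_N$. By Lemma 4.5(i),

$$\mathbb E[W_N|\mathcal G_N]\le1+\lambda H/N\le e^{\lambda H/(2m)}.$$

The variables $H$ and $W_{N+1},\dots,W_{3m}$ are $\mathcal G_N$-measurable. Conditioning successively on $\mathcal G_{2m+1},\dots,\mathcal G_{3m}$ therefore gives

$$\mathbb E\Big[e^{-\lambda H/2}\prod_NW_N\Big]\le1.\tag{4.2}$$

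Next, put $b=a+76\lambda(\nu(\theta)+a/\theta)$. The inequality $1/(1+z)\le1-z+2z^2$ for $z\ge-1/2$ and Lemma 4.5(ii) give

$$\mathbb E[W_N^{-1}|Z_1,\dots,Z_{N-1}]\le e^{-\lambda(Q(q^{(N)})-b)}.$$

Consequently,

$$\mathbb E\prod_NW_N^{-1}e^{\lambda(Q(q^{(N)})-b)}\le1.\tag{4.3}$$

Apply Hölder's inequality, with four equal exponents, to the variables in (4.2) and (4.3) and to $e^{\lambda H_1/2}$ and $e^{\lambda H_2/2}$. By Lemma 4.4,

$$\mathbb E\exp\Big\{\frac\lambda4\sum_N\big(Q(q^{(N)})-b\big)\Big\}\le e^{\lambda\mathbb EH/4}.$$

The average of $q^{(N)}$ over all permutations of $Z_1,\dots,Z_{3m}$ is $|p_k-f^*|$, and $Q$ is convex. By Jensen's inequality, the last display remains true when every $q^{(N)}$ is replaced by $|p_k-f^*|$. So, with probability at least $1-e^{-x}$,

$$Q(|p_k-f^*|)\le b+\frac{\mathbb EH}m+\frac{4x}{\lambda m}.\tag{4.4}$$

By (3.1), $\min_y\mathcal E(g_{k,y})\le(1+4\kappa)Q(|p_k-f^*|)$. Here $4\kappa\le1$ and $4\kappa a=28\lambda a/\theta$. Lemma 4.4 now gives

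$$\min_y\mathcal E(g_{k,y})\le a+C\Big[\lambda\Big(\nu(\theta)+\frac a\theta\Big)+\frac{V_k+x}{\lambda m}+\varphi\Big(0,\frac{V_k}m\Big)+\psi\Big(\frac{V_k}m\Big)\Big].$$

The proposition follows from (2.4), (2.3) and $a\le A_k+1/m$. □

PROOF OF THEOREM 4.1. The right-hand side is not random, and its terms tend to infinity with $k$. It therefore suffices to treat one fixed $k$.

Take $x=\log(4/\delta)$ and apply Proposition 4.3, Lemma 2.1 and Lemma 2.2 in turn. The total probability of failure is at most $4e^{-x}=\delta$. By the last inequality in (2.3), the three bounds combine to

$$\mathcal E(\hat f)\le A_k+C\varphi\big(A_k,(V_k+x+\log k)/m\big)+C\psi(V_k/m).$$

Since $m\ge n/10$ and $V_k\ge1$, the first statement follows from (2.3). For the second, integrate the tail bound, using $\varphi(a,s+z/n)\le(1+z)\varphi(a,s)$ for $s\ge1/n$ and $z\ge0$. □

Two further properties come out of the proof. First, $\mathcal E(g_{k,1/2})\le4Q(|p_k-f^*|)$. By (4.4), the plain majority vote already attains the optimal rate when $f^*\in\mathcal F_k$.

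Second, $\int_0^1L(g_{k,y})\,dy$ is the average of the losses $L(\hat f_{k,T})$. Lemmas 2.1 and 2.2 and the concavity of $\varphi(\cdot,s)$ then give

$$\mathbb E\mathcal E(\hat f)\le b_k+C\varphi\big(b_k,(1+\log k)/n\big),\qquad b_k=\mathbb E\mathcal E(\hat f_{k,T}).$$

Up to this remainder, $\hat f$ inherits every bound on the expected loss of empirical minimization with $m$ observations, including those in terms of localized Rademacher averages [13, 16].

**5. The lower bound.** Take $d$ rooted trees in which every node has countably many children. Assign disjoint unit intervals of $\mathbb R$, called *cells*, to the nodes other than the roots, and keep one spare cell. A member of $\mathcal F$ is the indicator of the union of the cells on $d$ finite, possibly empty, paths, one from each root. A set with one point from each tree is shattered, and no two points from the same tree are. So $\mathcal F$ has VC dimension $d$.

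In all distributions below, $X$ is uniform within each cell. Any unassigned mass goes to the spare cell, where $Y=0$. The next lemma uses a second-moment computation familiar from the detection of paths in trees [2].

LEMMA 5.1. *For $j=1,\dots,J$, let $0<t_j\le1/2$, let $B_j\ge16$ be integers, and put $N_j=B_1\cdots B_j$. Suppose that*

$$0<w_j\le\frac{\log B_j}{12nt_j^2},\qquad d\sum_jN_jw_j\le1.$$

*In each tree keep $B_j$ children of every kept node of depth $j-1$, and give mass $w_j$ to each kept cell of depth $j$. Choose independently in each tree a uniform path of length $J$ through kept nodes. At depth $j$, set $\eta=(1+t_j)/2$ on the paths and $\eta=(1-t_j)/2$ off them. Then every rule satisfies $\mathcal E(f_n)\ge(d/8)\sum_jw_jt_j$ with probability at least $1/5$ over the paths and the sample.*

PROOF. Fix a tree and a depth $j$. Condition on the other paths and on this path up to depth $j-1$. Let $P_0$ be the law of the sample when the path stops there. For each of the $B_j$ possible next nodes $v$, let $P_v$ be the law of the sample given that the path goes through $v$.

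Let $l\ge j$ be the last common depth of two independent continuations through $v$. The $\chi^2$ divergence between the two label distributions at depth $i$ is $4t_i^2/(1-t_i^2)\le6t_i^2$. Therefore

$$\mathbb E_0\Big(\frac{dP_v}{dP_0}\Big)^2\le\mathbb E\Big(1+\sum_{i=j}^l6w_it_i^2\Big)^n\le\mathbb E\prod_{i=j}^l\sqrt{B_i}\le\sqrt{B_j}\sum_{l=j}^J\prod_{j<i\le l}B_i^{-1/2}\le\frac43\sqrt{B_j}.$$

Let $E_v$ be the event that $v$ is the only one of these $B_j$ cells on at least half of which $f_n=1$. These events are disjoint. Two applications of the Cauchy–Schwarz inequality give

$$\frac1{B_j}\sum_vP_v(E_v)\le\Big(\frac4{3\sqrt{B_j}}\Big)^{1/2}<\frac35.$$

Thus, with probability at least $2/5$, the cells of this tree and depth contribute at least $w_jt_j/2$ to $\mathcal E(f_n)$. Consider the proportion of pairs (tree, depth) for which this happens, weighted by $w_jt_j$. It lies in $[0,1]$ and has mean at least $2/5$, so it is at least $1/4$ with probability at least $1/5$. □

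PROOF OF THEOREM 4.2. Put $x=\log(1/\delta)$ and $s=(d\vee x)/n\le1$. By (2.3), it suffices to prove a lower bound of the order of each of $s$, $\bar\psi(d/n)$, $\bar\varphi(0,s)$ and $\bar\varphi(a,s)$. Whenever a distribution is drawn at random, the resulting probability bound holds for at least one of its realizations.

*The term $s$.* Give mass $1/(2n)$ to one cell of depth one in each tree, with noiseless labels chosen by independent fair coins. Each cell is unobserved with probability at least $1/2$, so $f_n$ errs on at least half of it with probability at least $1/4$. Hence $\mathcal E(f_n)\ge d/(32n)$ with probability at least $1/7$. Similarly, a single such cell of mass $1-e^{-x/(2n)}\ge x/(4n)$ gives $\mathcal E(f_n)\ge x/(8n)$ with probability at least $\sqrt\delta/2\ge\delta$.

*The term $\bar\psi(d/n)$.* Let $\alpha(t)=nt^2\bar\nu(t)/d$, so that $\alpha(16t)\ge256\alpha(t)$. If $\alpha(1/2)<256$, then $\bar\psi(d/n)\le Cd/n$, which is already covered. Otherwise, let $t_1<\dots<t_J=1/2$ be those numbers $16^{-i}/2$, $i\ge0$, at which $\alpha\ge256$, and put $\alpha_j=\alpha(t_j)$. Let $N_j$ be the largest power of $16$ not exceeding $\sqrt{\alpha_j}$, and let $N_0=1$. Then $B_j=N_j/N_{j-1}\ge16$ and $N_j\ge\alpha_j^{1/4}$.

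Take $w_j=\log B_j/(12nt_j^2)$. Since $\alpha_j\ge256^j$, the total mass at depth $j$ is

$$dN_jw_j\le\bar\nu(t_j)\frac{\log\alpha_j}{24\sqrt{\alpha_j}}\le2^{-j}\bar\nu(t_j).$$

So the distributions of Lemma 5.1 have $\nu\le\bar\nu$ and no approximation error. Summation by parts gives

$$d\sum_jw_jt_j\ge\frac{15}{16}\cdot\frac d{12n}\sum_j\frac{\log N_j}{t_j}\ge c\,\frac dn\sum_j\frac{\log\alpha_j}{t_j}.$$

On the other hand, the integral of $t^{-2}\log(1+\alpha(t))$ is at most $C/t_1$ over $(0,t_1/16]$, where $\alpha(t)\le256(16t/t_1)^2$. It is at most $C(\log\alpha_j)/t_j$ over $(t_j/16,t_j]$, and at most $C\log\alpha_J$ over $(1/2,\infty)$, where $\alpha(t)=4t^2\alpha_J$. Hence $d\sum_jw_jt_j\ge c\,\bar\psi(d/n)$.

For the remaining terms we use the following fact.

$(*)$ *If $0<w\le1$, $0<\gamma\le1/2$ and $12w\gamma^2\le s$, then there is a distribution with no approximation error, with $\Delta=\gamma$ on finitely many cells of total mass $w$ and the remaining mass on the spare cell, under which $\mathcal E(f_n)\ge w\gamma/128$ with probability at least $2\delta$.*

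If $d\ge x$, this is Lemma 5.1 with $J=1$, $B_1=16$ and $w_1=w/(16d)$. If $x>d$, use a single cell of mass $w$ with $\eta=(1\pm\gamma)/2$. The Kullback–Leibler divergence between the two laws of the sample is at most $6nw\gamma^2\le x/2$. By [20, Theorem 2.2], every test errs under one of them with probability at least $e^{-x/2}/4\ge2\delta$. Applying this to the majority label of $f_n$ on the cell proves $(*)$.

*The term $\bar\varphi(0,s)$.* If $\bar\nu(1/2)<4s$, then $\bar\varphi(0,s)\le4s$. Otherwise, let $t\le1/2$ be the smallest power of $2$ with $t^2\bar\nu(t)\ge s$. Evaluating (1.2) at $t/2$ gives $\bar\varphi(0,s)\le4s/t$. Apply $(*)$ with $\gamma=t$ and $w=s/(12t^2)\le\bar\nu(t)$.

*The term $\bar\varphi(a,s)$, for $a>0$.* If $\bar\nu(1/2)<2a$, put $t=1$. Otherwise, let $t\le1/2$ be the smallest power of $2$ with $t\bar\nu(t)\ge a$. Put $w=a/t$. In both cases $\bar\nu(t/2)+2a/t\le4w$. Evaluating (1.2) at $\theta\vee(t/2)$, for arbitrary $\theta\le1/2$, shows that

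$$\bar\varphi(a,s)\le\bar\varphi(0,s)+2\sqrt{sw}.$$

Let $\gamma=\sqrt{s/(12w)}$. Suppose first that $\gamma>t/2$. Then $s/\theta\ge\sqrt{sw}$ for $\theta<t$, while $\bar\nu(\theta)\ge w$ for $t\le\theta\le1/2$. So $\sqrt{sw}\le\bar\varphi(0,s)$, and this case is already covered.

If $\gamma\le t/2$, take the distribution $P$ given by $(*)$, and let $f\in\mathcal F$ be a Bayes classifier for it. We turn part of its noise into approximation error, by a device used for deterministic labels in [4]. Split each noisy cell into $M$ equal intervals. On each interval replace $\eta=(1\pm\gamma)/2$ by $(1+\varepsilon t)/2$, where the signs $\varepsilon$ are independent with mean $\pm\gamma/t$. The resulting distribution $\widetilde P$ has approximation error at most $wt=a$. Its profile is at most $\bar\nu$, because either $t=1$ and its Bayes loss is zero, or $w\le\bar\nu(t)$.

Averaged over the signs, the law of the sample is within $n^2/M$ in total variation of its law under $P$, since the two agree unless some interval is visited twice. Given the sample, the signs of the unvisited intervals keep their original law. So, for $g=f_n$ and $g=f$, the difference $L_{\widetilde P}(g)-L_P(g)$ is the sum of a term of size at most $n/M$ and a centered term of variance at most $1/M$. For large $M$ it follows that, with probability at least $\delta$,

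$$L_{\widetilde P}(f_n)-\inf_{\mathcal F}L_{\widetilde P}\ge L_{\widetilde P}(f_n)-L_{\widetilde P}(f)\ge\frac{w\gamma}{256}\ge c\sqrt{sw}.$$

This completes the proof. □
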